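\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\sub}{\sqsubseteq}
\newcommand{\nsub}{\not\sqsubseteq}
\newcommand{\ssub}{\sqsubset}
\newcommand{\FO}{\mathsf{FO}}
\newcommand{\Mix}{\mathit{Mix}}
\newcommand{\Frm}{\mathit{Frame}}
\newcommand{\Bin}{\mathit{Bin}}
\newcommand{\Mark}{\mathit{Mark}}
\newcommand{\Same}{\mathit{Same}}

\title{Three quantifiers and two letters in the logic of subsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the first-order logic of the subsequence ordering over any fixed
alphabet with at least two letters. When words are available as constants,
we show that the sentences with quantifier prefix $Q_1Q_2Q_3$ have a
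decidable theory if and only if $Q_2=Q_3$. In particular the
$\exists\exists\forall$ theory of binary words is undecidable. We also show
that three reusable variables make the $\Sigma_1$ theory undecidable with
constants, and the $\Sigma_2$ theory undecidable without them. This settles
the status of every fragment $\Sigma_n\cap\FO^k$.
\end{abstract}

\section{Introduction}

A word $u$ is a \emph{subsequence}, or \emph{subword}, of a word $v$ if
erasing some letters of $v$ leaves $u$. We then write $u\sub v$; for
instance $aab\sub abab$, while $bba\nsub abab$. This ordering is basic in
string algorithms and in the verification of lossy channel systems, and one
would like to know how much of its first-order theory can be decided. There
are two standard versions of the logic. The \emph{pure} logic has only the
predicate $\sub$, and the \emph{basic} logic also has a constant for each
word.

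Kuske~\cite{Kuske06} proved that the pure logic has a decidable $\Sigma_1$
theory and an undecidable $\Sigma_3$ theory. The main theorem of Karandikar
and Schnoebelen~\cite[Theorem~3.1]{KS15} is that the $\Sigma_2\cap\FO^3$
fragment of the basic logic is undecidable. Their reduction requantifies its
three variables many times, and its alphabet grows with the instance. They
also eliminate the constants, at the cost of the bound on variables, and
they prove that $\FO^2$ is decidable. The last result was refined and
extended in~\cite{KS19,KZ19,KuS20}.

The strongest undecidability results that we know of are those of Halfon,
Schnoebelen and Zetzsche~\cite{HSZ17}. Over two letters, they show that
$\Sigma_1$ is undecidable in the basic logic and $\Sigma_2$ in the pure
logic. In the basic logic they locate undecidability in fragments called
$\Sigma_{1,3}$ and $\Sigma_{2,1}$. There the second index counts only the
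variables that range over all words: any number of further variables may
range over words with boundedly many letter changes. So these are not
three-variable fragments. Baumann, Ganardi, Thinniyam and
Zetzsche~\cite{BGTZ23} later showed that existential formulae with constants
define all recursively enumerable relations over three or more letters,
again without limiting the variables.

\medskip\noindent\emph{Our contribution.}
We show that undecidability needs only two letters and three
\emph{occurrences} of quantifiers, and we determine which three.

\begin{theorem}[Three quantifiers]\label{thm-prefix}
Fix a finite alphabet with at least two letters and
$Q_1,Q_2,Q_3\in\{\exists,\forall\}$. The truth of sentences
$Q_1x\,Q_2y\,Q_3z\,\phi$ of the basic logic, with $\phi$ quantifier-free, is
decidable if and only if $Q_2=Q_3$.
\end{theorem}

The case $\exists\exists\forall$ strengthens \cite[Theorem~3.1]{KS15}, and
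it becomes decidable if one removes a quantifier, a letter, or the
alternation. When variables can be reused, we can also remove either the
alternation or the constants.

\begin{theorem}[Three variables]\label{thm-vars}
Fix a finite alphabet with at least two letters and $n,k\geq1$. In the basic
logic, the $\Sigma_n\cap\FO^k$ theory is decidable if and only if $k\leq2$.
In the pure logic, it is decidable if and only if $k\leq2$ or $n=1$.
\end{theorem}

The decidable cases of Theorem~\ref{thm-vars} are the results
of~\cite{Kuske06,KS15} recalled above. Over one letter the structure is
$(\mathbb N,\leq)$ and its whole theory is decidable.

\medskip\noindent\emph{Outline of the paper.}
Section~\ref{sec-basics} fixes notation. Sections~\ref{sec-EEA}
and~\ref{sec-EAE} treat the prefixes $\exists\exists\forall$ and
$\exists\forall\exists$. Sections~\ref{sec-S1} and~\ref{sec-pure} prove
Theorem~\ref{thm-vars}. Section~\ref{sec-dec} decides the prefixes
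$\exists\exists\exists$ and $\exists\forall\forall$. The four other prefixes
follow by negation.

\section{Basic notions}\label{sec-basics}

We fix a finite alphabet $A$ containing two letters $a\neq b$. We write
$|w|_c$ for the number of occurrences of $c$ in $w$, $\ssub$ for the strict
subword ordering, and $\perp$ for incomparability. A \emph{run} is a maximal
nonempty factor made of one repeated letter.

Formulae in $\FO^k$ use at most $k$ variable names. Formulae in $\Sigma_1$
are built from literals with $\land,\lor,\exists$. The class $\Pi_n$
consists of the negations of $\Sigma_n$ formulae, and $\Sigma_{n+1}$ is the
closure of $\Pi_n$ under $\land,\lor,\exists$. Except in
Section~\ref{sec-pure}, we work in the basic logic.

\begin{fact}[{\cite[Lemma~5.4]{KS15}, see also~\cite{KZ19}}]\label{fact-FO2}
An $\FO^2$ formula with one free variable defines an effectively regular
language, even if it uses constants and regular predicates.
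\end{fact}

\paragraph{Rows.}
For $w=a^{n_0}ba^{n_1}\cdots ba^{n_m}$, we call the factor $a^{n_i}$
\emph{row $i$} of $w$. An empty row is a \emph{hole}. We let
$P_w(i)=n_0+\dots+n_{i-1}$ be the number of $a$'s before the $i$th $b$. Words
with equally many $b$'s are compared by $\sub$ row by row. For
$1\leq i\leq m$,
\begin{equation}\label{eq-probe}
b^ia^k\sub w\iff P_w(i)+k\leq|w|_a,
\qquad
a^kb^{m+1-i}\sub w\iff k\leq P_w(i).
\end{equation}

\paragraph{Constraints.}
A language is \emph{simple} if it has the form
$w_0c_1^*w_1\cdots c_k^*w_k$ with $w_i\in\{a,b\}^*$ and $c_i\in\{a,b\}$.

\begin{lemma}\label{lem-simple}
Membership in $\{a,b\}^*$, or in a given simple language, is expressible
without quantifiers.
\end{lemma}
\begin{proof}
For $\{a,b\}^*$, forbid the other letters. A simple language is a finite
union of sets described by the sequence $c_1\cdots c_k$ of the letters of the
runs, together with an exact length or a lower bound for each run. For
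$k\geq1$, a binary word has this sequence of runs iff $c_1\cdots c_k$ is its
only alternating subword of length $k$. Its $i$th run then has length at
least $e\geq1$ iff $c_1\cdots c_i^e\cdots c_k$ is a subword. For $k=0$ use
$z\sub\epsilon$.
\end{proof}

Write $u\leq_Lv$ if every subword of $u$ that lies in $L$ is a subword of
$v$, and $u\equiv_Lv$ if also $v\leq_Lu$. A \emph{constraint} is a formula
$\forall z\,\phi(x,y,z)$ with $\phi$ quantifier-free. Constraints are closed
under conjunction. By Lemma~\ref{lem-simple}, $x\leq_Ly$ and $y\leq_Lx$ are
constraints when $L$ is simple.

\paragraph{Machines.}
A \emph{machine} is a directed graph on a vertex set $\{2,\dots,G\}$. Each
vertex $\tau$ has an update $d(\tau)\in\{(0,0),(\pm1,0),(0,\pm1)\}$ and a set
$Z(\tau)\subseteq\{1,2\}$ of tested counters. There is an initial vertex
$\iota$ and a final vertex $\omega$. Both have $d=(0,0)$ and $Z=\{1,2\}$, and
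$\omega$ has a self-loop. Along a path $\tau_0,\dots,\tau_T$, let
$c(0)=(0,0)$ and $c(t+1)=c(t)+d(\tau_t)$. The path is an \emph{accepting
computation} if it leads from $\iota$ to $\omega$, all $c_k(t)$ are
nonnegative, and $c_k(t+1)=0$ whenever $k\in Z(\tau_t)$. Whether such a path
exists is undecidable, since this encodes the halting of a two-counter
machine that empties its counters before it stops~\cite{Minsky67}.

\section{Undecidability for $\exists\exists\forall$}\label{sec-EEA}

\begin{theorem}\label{thm-EEA}
The truth of $\exists\exists\forall$ sentences is undecidable.
\end{theorem}

Given a machine, we build constraints C1--C8 that have a common solution
$(x,y)$ iff the machine has an accepting computation. The holes of $x$ will
spell the path, and small displacements between the $b$'s of $x$ and those of
$y$ will store the counters. We first describe the pair that encodes a given
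computation. For each constraint we then check that this \emph{intended
pair} satisfies it, and we derive what it implies for an arbitrary solution.

Let $K=2G+4$ and $n=10K$. Choose $e_0(\tau),e_1(\tau),e_2(\tau)\in\{0,1\}$
with $d_k(\tau)=e_k(\tau)-e_0(\tau)$, taking all three equal to $1$ when
$d(\tau)=(0,0)$.

\subsection{The intended pair}

Take an accepting computation $\tau_0,\dots,\tau_T$ that ends with at least
$100$ copies of $\omega$. Put
\[
m=10n+K(T+1),\quad N=T+1,\quad p_t=5n+Kt,\quad
R_k(t)=\sum_{s<t}e_k(\tau_s),
\]
and let $r(t,k)=p_t+2K-1-k$ for $k=0,1,2$. We shall have $|y|_b=m$,
$|x|_b=m+1$ and
\begin{equation}\label{eq-chain}
0\leq P_x(1)\leq P_y(1)\leq P_x(2)\leq\dots\leq P_y(m)\leq P_x(m+1)
\leq|x|_a=|y|_a.
\end{equation}
The holes are to be the following.
\begin{itemize}
\item In the left margin: rows $1,3,\dots,2n-1$ and $4n+1$ of $x$, and rows
$2n+1,2n+3,\dots,4n-1$ of $y$.
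\item In the right margin: the same rows of the mirror images of $x$ and $y$.
\item In between: rows $p_t$ and $p_t+\tau_t$ of $x$, for $0\leq t\leq T$.
\end{itemize}
For $5n\leq i\leq m-5n$ we let $P_x(i)=P_y(i)=C+Ni$, with two exceptions. If
row $i-1$ of $x$ is a hole, then $P_x(i)=P_x(i-1)$. If $i=r(t,k)$ with
$0\leq t<T$, we add $R_k(t)$ to $P_x(i)$ and $R_k(t+1)$ to $P_y(i)$. No row
$r(t,k)$ is a hole or follows one. Each remaining difference between
neighbours in~\eqref{eq-chain} is set to $0$ if it lies within a listed hole
of $x$ or $y$, and to $1$ otherwise. This determines $C$, $x$ and $y$.

Since $R_k(t)<N$ and no two listed holes of the same word are adjacent,
\eqref{eq-chain} holds and there are no other holes. We record two
properties.
\begin{description}
\item[(I1)] For $5n\leq i\leq m-5n$ we have $C+Ni\leq P_y(i)<C+N(i+1)$ and
$P_x(i)\leq P_y(i)$. Also $P_x(i)\geq C+Ni$, unless row $i-1$ of $x$ is a
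hole.
\item[(I2)] For $5n\leq i\leq m-6n$ and a vertex $\tau$, the following are
equivalent: (a)~$i=p_t$ for some $t$ with $\tau_t=\tau$; (b)~rows $i$ and
$i+\tau$ of $x$ are holes; (c)~every hole of $x$ in $[i,i+K)$ belongs to
$\{i,i+\tau\}$.
\end{description}
Clearly (a) implies (b) and (c). The distances between successive holes
alternate between $\tau_t\leq G$ and $K-\tau_t>G$, so (b) implies (a). Under
(c), the interval contains some $p_t$. It cannot be $i+\tau$, because
$p_t+\tau_t$ would then also lie in the interval. So $p_t=i$ and
$\tau_t=\tau$.

\subsection{Fixing the margins}

Every comparison $x\leq_Ly$ holds when $x=y$. We therefore start by turning
$x\neq y$ into a strict numerical inequality.

\begin{description}
\item[C1.] $x,y\in\{a,b\}^*$, \ $x\neq y$, \ $b^{20n}\sub y$, \
$x\equiv_{a^*}y$, \ $y\leq_{b^*a^*}x$, \ $y\leq_{a^*b^*}x$.
\end{description}
The intended pair satisfies C1 by~\eqref{eq-probe} and~\eqref{eq-chain}. For
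an arbitrary solution, let $m=|y|_b\geq20n$ and $\Delta=|x|_b-m\geq0$.
By~\eqref{eq-probe}, $P_x(i)\leq P_y(i)\leq P_x(i+\Delta)$ for
$1\leq i\leq m$. As $x\neq y$ and $|x|_a=|y|_a$, we get $\Delta>0$.

Let $o(u)$ be the number of $b$'s in the shortest prefix of $x$ that has $u$
as a subword, minus the corresponding number for $y$. Define $o'(v)$ in the
same way with suffixes. The constraint
\[
E(u,v):\qquad uv\sub x\ \land\ uv\sub y\ \land\ x\equiv_{ub^*v}y
\]
says that $uv$ embeds in both words and that $o(u)+o'(v)=\Delta$. Let
$h_w(i)$ be the number of consecutive holes of $w$ starting at row $i$, and
put
\[
D(i)=o(b^ia)=h_x(i)-h_y(i),\qquad D'(i)=o'(ab^i).
\]
Thus $D'$ is $D$ for the mirror images. If $h_w(i)>0$ then
$h_w(i+1)=h_w(i)-1$. Hence
\begin{equation}\label{eq-nohole}
D(i)=0\neq D(i+1)\quad\Longrightarrow\quad h_x(i)=h_y(i)=0.
\end{equation}

\begin{description}
\item[C2.] $E(b^ia,\epsilon)$ and $E(\epsilon,ab^i)$ for $i=1,3,5$; \
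$E(b^ia,ab)$ and $E(ba,ab^i)$ for $i=0,2,4$.
\end{description}
This says that $D(i)=D'(i)=\Delta$ for $i=1,3,5$ and $D(i)=D'(i)=0$ for
$i=0,2,4$, which is true of the intended pair. In any solution, rows $0,2,4$
of both words are nonempty by~\eqref{eq-nohole}. So
$0<\Delta=D(1)\leq h_x(1)\leq1$. Therefore $\Delta=1$, and rows $1,3$ are
holes in $x$ but not in $y$. The same holds for the mirror images.

It follows that $o'((ba)^sb)=s$ for $s=0,1,2$, so $E(b^ia,(ba)^sb)$ expresses
$D(i)=1-s$. We can now prescribe any value in $\{-1,0,1\}$ for $D(i)$, and
symmetrically for $D'(i)$.

\begin{description}
\item[C3.] For $0\leq i\leq4n+1$, both $D(i)$ and $D'(i)$ equal $0$ if $i$ is
even, $-1$ if $i$ is odd and $2n<i<4n$, and $1$ otherwise.
\end{description}
The intended pair satisfies C3. In any solution, the even rows up to $4n$ are
nonempty by~\eqref{eq-nohole}, and the sign of $D$ determines which word has
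a hole at each odd row between them. So rows $0,\dots,4n$ of $x$, $y$ and
their mirror images have exactly the intended holes.

\subsection{Comparing windows}

Let $w[i,j]$ be the factor of $w$ strictly between its $i$th and $j$th $b$.

\begin{lemma}\label{lem-window}
Let $i,j,k,l\in[4n,9n]$ with $|i-j|<n$ and $|k-l|<n$, and let $L$ be simple.
On solutions of C1--C3, each of $x[i,m-k]\leq_Ly[j,m-l]$ and
$y[j,m-l]\leq_Lx[i,m-k]$ is equivalent to a constraint that does not depend
on $m$.
\end{lemma}
\begin{proof}
Let $0\leq s\leq n$. The leftmost embeddings of $b(ab)^s$ in $x$ and $y$ end
at the $b$'s of ranks $2s+1$ and $s+1$. For $b^{2n+1}(ab)^s$ the ranks are
$2n+1+s$ and $2n+1+2s$. Appending $b$'s to one of these words gives a word
$u$ for which the ranks are $i$ and $j$. Symmetrically, there is a word $v$
whose rightmost embeddings begin at the $b$'s of ranks $k+2$ and $l+1$ from
the right, that is, of ranks $m-k$ in $x$ and $m-l$ in $y$. Use
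$x\leq_{uLv}y$ and $y\leq_{uLv}x$.
\end{proof}

For $w\in\{b,ab\}^*$, let $x(i,w)$ be the rank of the $b$ at which the
leftmost embedding of $b^iw$ in $x$ ends, or $\infty$ if there is none.
Reading $b$ leads from $i$ to $i+1$, and reading $ab$ leads from $i$ to
$i+1+h_x(i)$. Define $y(j,w)$ likewise.

Consider windows $U=x[i_0,i_1]$ and $V=y[j_0,j_1]$. For $i\geq i_0$, put
$i'=x(i,w)$ and $j'=y(i-i_0+j_0,w)$. We have $b^{i-i_0}wb^k\sub U$ iff
$i'+k<i_1$. We have $b^{i-i_0}wa^k\sub U$ iff $i'<i_1$ and
$P_x(i')+k\leq P_x(i_1)$. Taking $k$ maximal gives the following, where $i$
ranges over all $i\geq i_0$ with $i'<i_1$:
\begin{align}
U\leq_{b^*wb^*}V&\iff\forall i:\ j'-j_1\leq i'-i_1,\label{eq-W1}\\
U\leq_{b^*wa^*}V&\iff\forall i:\ j'<j_1\text{ and }
P_y(j')-P_x(i')\leq P_y(j_1)-P_x(i_1).\label{eq-W2}
\end{align}
If $j'$ is finite and row $i_1-1$ of $x$ is nonempty, the last inequality
already implies $j'<j_1$. All this also holds with $x$ and $y$ exchanged.

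\begin{description}
\item[C4.] With $L=b^*abb^*$: \ $y[4n,m-5n]\leq_Lx[4n,m-5n+1]$, and\\
$x[4n,m-5n]\leq_Ly[4n+s,m-5n+s]$ for $s=0,1$.
\end{description}
The intended pair satisfies C4 by~\eqref{eq-W1}, since in this range $y$ has
no holes and $x$ has no adjacent holes. In any solution, suppose that
$4n\leq j\leq m-6n$ and that row $j$ of $y$ is nonempty. The first comparison
shows that row $j$ or row $j+1$ of $x$ is nonempty. The second, with $s=1$ or
$s=0$ respectively, shows that row $j+1$ of $y$ is nonempty. Induction from
$j=4n$ gives
\begin{equation}\label{eq-regular}
h_y(j)=0\quad\text{and}\quad h_x(j)\leq1\qquad(4n\leq j\leq m-6n).
\end{equation}

\subsection{Encoding the path}

For $S\subseteq[0,\ell)$, let $g(S,\ell)$ be the product over
$s=0,\dots,\ell-1$ of $b$ if $s\in S$ and $ab$ otherwise. If moreover
$\ell-1\notin S$ and $S$ has no two consecutive elements, let $f(S,\ell)$ be
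the word of length $\ell$ with $a$ at the positions in $S$, counted from $0$,
and $b$ elsewhere. Both words lie in $\{b,ab\}^*$. As long as the rows read
satisfy~\eqref{eq-regular}, we have:
\begin{itemize}
\item $y(j,f(S,\ell))=j+\ell-|S|$ and $x(i,f(S,\ell))\leq i+\ell$, with
equality iff all rows of $x$ in $i+S$ are holes;
\item $y(j,g(S,\ell))=j+\ell$ and $x(i,g(S,\ell))\geq i+\ell$, with equality
iff all holes of $x$ in $[i,i+\ell)$ lie in $i+S$.
\end{itemize}

Put $q=m-7n$. In C5 and C8 below, the window of $x$ begins at $5n$, the
window of $y$ begins within distance $K$ of $5n$, and both end between $q$
and $q+3K$. The test word advances by at most $4K$ rows. For the intended
pair, we thus have to check \eqref{eq-W1} and~\eqref{eq-W2} only at starting
rows $i$ of $x$ in $[5n,q+3K]$. For an arbitrary solution we use them only at
$i\in[5n,m-8n]$, where the test word ends inside the windows. In both
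situations all rows read satisfy~\eqref{eq-regular}.

Call $S\subseteq[0,2K)$ \emph{bad} if it has no two consecutive elements,
$S\cap[0,K)=\{0,\tau\}$ for a vertex $\tau$, and $S$ is not
$\{0,\tau,K,K+\tau'\}$ for any edge $(\tau,\tau')$.

\begin{description}
\item[C5.] For each bad $S$:
\begin{align*}
y[5n,q]&\leq_{b^*f(S,2K+1)b^*}x[5n,q+|S|-1]&&\text{if }|S|\geq4,\\
x[5n,q+1]&\leq_{b^*g(S,2K)b^*}y[5n,q]&&\text{if }|S|<4.
\end{align*}
\item[C6.] $D(5n+s)=1$ for $s\in\{0,\iota\}$ and $D(5n+s)=0$ for the other
$s\in[0,K)$; \ $D'(9n+1)=D'(9n+1-\omega)=1$.
\end{description}
By~\eqref{eq-W1}, the first line of C5 forbids that all rows in $i+S$ be
holes. The second forbids that all holes in $[i,i+2K)$ lie in $i+S$. In the
intended pair, either event forces $i=p_t$ for some $t$, by (I2). The holes
in $[i,i+2K)$ then have the four offsets $0,\tau_t,K,K+\tau_{t+1}$, and both
events are impossible. So C5 holds. C6 holds because $m-9n=p_{T-39}$ and
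$\tau_{T-39}=\omega$.

For an arbitrary solution, define $p_t$ and $r(t,k)$ as before. By C6
and~\eqref{eq-regular}, the holes of $x$ in $[p_0,p_1)$ are $p_0$ and
$p_0+\iota$. By C5, for $p_t\leq m-8n$ the offsets of the holes in
$[p_t,p_t+2K)$ do not form a bad set. By induction there is a path
$\iota=\tau_0,\tau_1,\dots$ such that, whenever $p_t\leq m-8n$, the holes in
$[p_t,p_{t+1})$ are exactly $p_t$ and $p_t+\tau_t$. By C6, rows $m-9n$ and
$m-9n+\omega$ of $x$ are holes. Their distance is at most $G$, so $m-9n=p_T$
for some $T$ with $\tau_T=\omega$.

\subsection{Encoding the counters}

The right ends of the windows supply unbounded reference values. Let
$\Lambda(\beta',\gamma')=P_y(q+\gamma')-P_x(q+\beta')$, and define five
\emph{levels}
\[
\theta_0=\Lambda(0,0),\quad\theta_1=\Lambda(2K-1,2K-1),\quad
\zeta_k=\Lambda(3K-1-k,2K-1)\quad(k=0,1,2).
\]
In the intended pair, $q=p_{T-19}$ lies in the final stretch of $\omega$'s,
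where both counters vanish. So there $\theta_0=0$, $\theta_1=1$ and
$\zeta_k=-N(K-k)$.

\begin{description}
\item[C7.] $x[4n+1,q]\equiv_{a^*}y[4n+1,q]$ \ and \
$x[4n+1,q+2K-1]\equiv_{a^*}y[4n+2,q+2K-1]$.
\end{description}
This says that $\theta_s=P_y(4n+1+s)-P_x(4n+1)$ for $s=0,1$, which is true of
the intended pair. In any solution it gives $\theta_0<\theta_1$, because row
$4n+1$ of $y$ is nonempty.

Put $\xi_k(t)=P_x(r(t,k))$ and $\eta_k(t)=P_y(r(t,k))$. We want to enforce,
whenever $\tau_t=\tau$,
\begin{equation}\label{eq-counters}
\begin{aligned}
\eta_k(t)-\xi_k(t)&=\theta_{e_k(\tau)}&&(k=0,1,2),\\
\eta_k(t)-\xi_k(t+1)&=\zeta_0&&(k=0,1,2),\\
\eta_0(t)-\xi_k(t+1)&\leq\zeta_k&&(k=1,2),\text{ with equality if }k\in Z(\tau).
\end{aligned}
\end{equation}
The intended pair satisfies these relations for $t\leq T-2$, the last
left-hand side being $\zeta_k-c_k(t+1)$. Each relation bounds some
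$P_y(p_t+\gamma)-P_x(p_t+\beta)$, from above or from both sides, by a level
$\Lambda=\Lambda(\beta',\gamma')$. The intended value of that level is always
$N(\gamma-\beta)$ or $N(\gamma-\beta)+1$.

\begin{description}
\item[C8.] For each vertex $\tau$ and each upper bound
in~\eqref{eq-counters}, with $w=g(\{0,\tau\},K)\,b^{\beta-K-1}ab$:
\[
x[5n,q+\beta']\leq_{b^*wa^*}y[5n+\gamma-\beta,q+\gamma'].
\]
For each lower bound, with $w'=f(\{0,\tau\},\beta)$:
\[
y[5n+\gamma-\beta+2,q+\gamma']\leq_{b^*w'a^*}x[5n,q+\beta'].
\]
\end{description}
By~\eqref{eq-W2}, the numerical conditions at a starting row $i$ of $x$ are,
respectively,
\begin{equation}\label{eq-updown}
P_y(i+\gamma)-P_x(x(i,w))\leq\Lambda,
\qquad
P_y(i+\gamma)-P_x(x(i,w'))\geq\Lambda.
\end{equation}
Suppose that $i=p_t$ and $\tau_t=\tau$. Row $i+\beta-1$ is not a hole, since
the residue of $\beta-1$ modulo $K$ is at least $K-4>G$. So
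$x(i,w)=x(i,w')=i+\beta$, and~\eqref{eq-updown} gives the desired bounds.

For the intended pair we must also check the other values of $i$. By (I2) we
then have $x(i,w)\geq i+\beta+1$ and $x(i,w')\leq i+\beta-1$. Row $x(i,w)-1$
is nonempty, because $w$ ends with $ab$. So (I1) shows that the first
difference in~\eqref{eq-updown} is less than $N(\gamma-\beta)$, and that the
second is greater than $N(\gamma-\beta)$. Both inequalities follow. The last
row of each window in C8 is nonempty, so the remaining condition
in~\eqref{eq-W2} is automatic. Hence the intended pair satisfies C1--C8.

Conversely, any solution satisfies~\eqref{eq-counters} along the path
$\tau_0,\dots,\tau_T$ found above. For $k=1,2$ and $0\leq t\leq T$, let
\[
\hat c_k(t+1)=\frac{\zeta_k-\eta_0(t)+\xi_k(t+1)}{\theta_1-\theta_0}.
\]
This number is nonnegative, and it vanishes if $k\in Z(\tau_t)$. In
particular $\hat c_k(1)=0=c_k(1)$. From~\eqref{eq-counters} we get
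$\eta_0(t)=\xi_0(t+1)+\zeta_0$ and
$\xi_k(t+1)-\xi_k(t)=\theta_{e_k(\tau_t)}-\zeta_0$. So for $t\geq1$,
\[
\hat c_k(t+1)-\hat c_k(t)
=\frac{\theta_{e_k(\tau_t)}-\theta_{e_0(\tau_t)}}{\theta_1-\theta_0}
=d_k(\tau_t).
\]
Thus $\hat c_k=c_k$, and the path is an accepting computation. As C1--C8 are
computable from the machine, Theorem~\ref{thm-EEA} is proved.

\section{Undecidability for $\exists\forall\exists$}\label{sec-EAE}

\begin{theorem}\label{thm-EAE}
The truth of $\exists\forall\exists$ sentences is undecidable.
\end{theorem}

Here $x$ alone holds the computation. Following the classical method of
invalid computations, we state that no $y$ exhibits an error in $x$. The
parameters $K$ and $n$ are chosen afresh.

\subsection{Describing computations by rules}

Let $K=G+7$. The \emph{block} $B(\tau,c_1,c_2)$ consists of $K$ rows, each
followed by $b$. Rows $0$, $1$ and $5+\tau$ have length $1$, row $2k+1$ has
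length $c_k+1$ for $k=1,2$, and the other rows are empty. The \emph{code} of
an accepting computation is the product of the blocks
$B(\tau_t,c_1(t),c_2(t))$. In a code, two adjacent nonempty rows occur only
at the start of a block.

Let $X\in\{a,b\}^*$ have rows of lengths $n_0,\dots,n_m$. A \emph{pattern} is
a set of words that begin and end with $a$ and have a fixed number $\ell$ of
$b$'s. Each row has a prescribed length, except possibly one that ranges over
$a^+$. Such a word $W$ \emph{fits at $j$} if $0\leq j\leq m-\ell$ and
$b^jWb^{m-j-\ell}\sub X$. We use two kinds of rules about a pattern.
\begin{itemize}
\item A \emph{prohibition} says that no word of the pattern fits anywhere.
\item A \emph{requirement} has integer parameters $e\geq0$ and
$\sigma<\sigma'$, where $\sigma>\ell$ or $\sigma'\leq0$. It says that if $W$
fits at $j$, $j+\sigma\geq1$ and $j+\sigma'\leq m$, then
$P_X(j+\sigma')-P_X(j+\sigma)\geq|W|_a-e$.
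\end{itemize}
The following conditions, for all $i$, all vertices $\tau,\tau'$ and $k=1,2$,
form a finite set of such rules, read with these conventions at the ends of
$X$.
\begin{description}
\item[R1.] If rows $i,i+1$ are nonempty, then so are rows $i+K+s$ for
$s=0,1,3,5$, and so is at least one row $i+K+s$ with $7\leq s\leq G+5$.
\item[R2.] If $(\tau,\tau')$ is not an edge, then rows $i$, $i+1$, $i+5+\tau$
and $i+K+5+\tau'$ are not all nonempty.
\item[R3.] If $k\in Z(\tau)$ and rows $i,i+1,i+5+\tau$ are nonempty, then
$n_{i+K+2k+1}\leq1$.
\item[R4.] If rows $i,i+1,i+2k+1,i+5+\tau$ are nonempty, then
$n_{i+K+2k+1}\geq n_{i+2k+1}+d_k(\tau)$.
\item[R5.] If rows $i+5+\tau,i+K,i+K+1,i+K+2k+1$ are nonempty, then
$n_{i+2k+1}\geq n_{i+K+2k+1}-d_k(\tau)$.
\end{description}
Indeed R2 and R3 are prohibitions, while R1, R4 and R5 are requirements with
$e=1$, $e=3-d_k(\tau)$ and $e=3+d_k(\tau)$.

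Codes obey these rules. Conversely, suppose that $X$ obeys them, begins with
$B(\iota,0,0)$ and ends with $B(\omega,0,0)$. By R1, every row below $m$
whose index is $0$ or $1$ modulo $K$ is nonempty. In the final block the last
row is empty, and only the first two rows form an adjacent nonempty pair.
Hence $K$ divides $m$. By R1 we can choose in each block a vertex $\tau_t$
with $n_{Kt+5+\tau_t}>0$, and the numbers $c_k(t)=n_{Kt+2k+1}-1$ are
nonnegative. By R2--R5, these data form an accepting computation.

\subsection{Detecting violations}

A \emph{detector} is a simple language $H$ together with a constraint
$\forall z\,\phi(x,y,z)$. It \emph{fires} on $x$ if some $y\in H$ satisfies
the constraint. For finitely many detectors with pairwise disjoint languages,
``some detector fires'' is expressed by
$\exists y\,\forall z\bigvee_i(y\in H_i\land\phi_i)$.

Assume for now that $x=(ab)^nX(ba)^n$, where $n$ is a large constant.
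Consider a requirement with $\sigma>\ell$, and words
\[
Y_1=b^jWb^{j'},\qquad Y_2=b^pa^k,\qquad Y_3=a^{k'}b^{p'},
\]
with $W$ in the pattern, subject to $Y_1,Y_2,Y_3\sub X$ and
\begin{equation}\label{eq-detect}
\begin{gathered}
j+\ell+j'=m,\qquad j'+p=m+\sigma'-\ell,\qquad p+p'=m+1+\sigma'-\sigma,\\
|W|_a+k+k'\geq|X|_a+e+1.
\end{gathered}
\end{equation}
The equations give $p=j+\sigma'$ and $p'=m+1-(j+\sigma)$.
By~\eqref{eq-probe}, the largest admissible $k+k'$ is
$|X|_a-P_X(j+\sigma')+P_X(j+\sigma)$. So such words exist iff $X$ violates
the requirement. We store them in
\[
y=a^{n+g}\,b\;Y_1\;bab\;Y_2\;bab\;Y_3\;b\,a^{n+g}.
\]
We use one detector for each choice of which of $j,j',p,p',k,k'$ vanish, and
each detector receives its own tag $g\in\mathbb N$. Then $y$ ranges over a
simple language with a fixed sequence of runs, and distinct tags give
disjoint languages.

Let $Y$ be a factor of $y$ that begins just after the first letter of the
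$(i+1)$th run of $b$'s, and ends just before the last letter of the
$(i'+1)$th run of $b$'s from the right. For $\delta\geq0$ and
$n>\max(\delta+i,i')$, put
\[
u=a^{n-\delta-i}(ba)^ib,\qquad v=b(ab)^{i'}a^{n-i'}.
\]
Then $uzv\sub y$ iff $z\sub Y$, and $uzv\sub x$ iff $z\sub(ab)^\delta X$. So
constraints can compare $Y$ with $(ab)^\delta X$ under any simple language.

This applies to $Y_1,Y_2,Y_3$. Taking $\delta=0$ and a simple language that
contains $Y_s$, we express $Y_s\sub X$. The four conditions
in~\eqref{eq-detect} compare a letter count of $(ab)^\delta X$, for constants
$\delta\geq0$, with that of the following factors, in order:
\begin{itemize}
\item $Y_1$;
\item the factor from just after the $b$ that follows $W$ to the end of
$Y_2$;
\item $Y_2\,bab\,Y_3$;
\item $Y_1\,bab\,Y_2\,bab\,Y_3$.
\end{itemize}
Each is preceded by $ab$ and followed by $ba$, so it has the required form.
Hence all the conditions are constraints. Requirements with $\sigma'\leq0$
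are handled by the mirror construction, and prohibitions by using $Y_1$
alone. The numbers $i,i',\delta$ do not depend on $n$, so one value of $n$
serves for all rules.

It remains to force $x$ to begin with $\pi=(ab)^nB(\iota,0,0)$ and to end
with $\pi'=B(\omega,0,0)(ba)^n$. Take $M$ larger than $|\pi\pi'|$ and than
every $n+g$, and assume $|x|_a,|x|_b\geq2M$. For each prefix $uc$ of $\pi$,
where $c$ is a letter and $\bar c$ is the other letter, add the detector
\[
y\in u\bar c\,c^Mc^*,\qquad y\sub x\ \land\ x\leq_{c^*}y.
\]
It fires if $x$ begins with $u\bar c$. It does not fire if $x$ begins with
$uc$, since a leftmost embedding of $y$ would skip that $c$. Add the mirror
detectors for $\pi'$. All the languages remain disjoint: a word of a new
language has exactly one run of length at least $M$, at one of its ends, and
this end and the rest of the word identify the detector.

Our sentence says that there is $x\in\{a,b\}^*$ with $|x|_a,|x|_b\geq2M$ on
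which no detector fires. Codes can be lengthened by repeating $\omega$, so
the sentence is true iff the machine has an accepting computation. This
proves Theorem~\ref{thm-EAE}.

\section{Undecidability for $\Sigma_1\cap\FO^3$}\label{sec-S1}

\begin{theorem}\label{thm-S1}
The $\Sigma_1\cap\FO^3$ theory of the basic logic is undecidable.
\end{theorem}

We follow the route of~\cite{HSZ17}, from letter counting through periodic
words to Diophantine equations; P1 below is a variant of their counting
device. To stay within three variables we avoid concatenation and use only
binary relations.

\subsection{Expressing simple relations}

All variables are restricted to $\{a,b\}^*$. The binary relations definable
in $\Sigma_1\cap\FO^3$ are closed under union, intersection, converse and
composition, as in the calculus of relations~\cite{TG87}. They include the
following, and their variants under mirroring and exchange of letters.

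\begin{description}
\item[P1. ``$|x|_a\leq|y|_a+k$'', for fixed $k\geq-1$.]
The case $|y|_a\leq1$ is quantifier-free. Otherwise we ask for
\[
z_1=a^{n_1},\quad z_2=a^{n_2}ba^{k+3},\quad z_3=a^{n_3}b,\quad z_4=a^{n_4}
\]
with $z_1\nsub x$, $z_1\sub z_2$, $z_3\nsub z_2$, $z_4\nsub z_3$ and
$z_4\sub y$. This is a composition of five quantifier-free relations. It says
$|x|_a<n_1\leq n_2+k+3$ and $n_2<n_3<n_4\leq|y|_a$, which is solvable iff
$|x|_a\leq|y|_a+k$. In particular we obtain $|y|_a=|x|_a$ and
$|y|_a=|x|_a+1$.

\item[P2. ``$y=ax$''.]
The conditions $x\sub y$, $|y|_b=|x|_b$ and $|y|_a=|x|_a+1$ say that one row
has grown by one letter. It is row $0$ iff some $z\in a^*b^*$ satisfies
$|z|_b=|x|_b$, $z\sub y$ and $z\nsub x$.

\item[P3. ``$x\in a^*by$''.]
Compose $y'=by$ with the following relation: $y'\sub x$, $|y'|_b=|x|_b$, and
some $z\in ba^*$ satisfies $|z|_a=|y'|_a+1$ and $z\nsub x$. The rows of $x$
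after row $0$ then dominate those of $y'$ without having a larger total
length, so they are equal to them.

\item[P4. ``$y$ is row $i$ of $x$'', for fixed $i$.]
For $i=0$, say that $y\in a^*$ and that some $z\in a^*b^*$ satisfies
$|z|_b=|x|_b$, $z\sub x$, $az\nsub x$ and $|z|_a=|y|_a$. For larger $i$,
compose with P3.

\item[P5. ``All rows of $x$ are equal''.]
Use $x\in a^*\lor\exists y\,(x\in a^*by\land x\in yba^*)$.

\item[P6. ``$|y|_a=|x|_b+1$''.]
Ask for a word $z$, all of whose rows equal $a$, with $|z|_b=|x|_b$ and
$|z|_a=|y|_a$.
\end{description}

\subsection{Encoding Diophantine equations}

By Matiyasevich's theorem~\cite{Mat93}, it is undecidable whether a finite
system of equations $X_i=1$, $X_i+X_j=X_k$ and $X_iX_j=X_k$ has a solution in
positive integers. Write $n_i(x)$ for the length of row $i$ of $x$. Our
sentence asks for a word $x$ with $n_i(x)\geq1$ for each unknown $X_i$, and
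with $n_i(x)=1$ for each equation $X_i=1$. For each sum it requires
\[
\exists y\,\bigl(y\in a^*ba^*\land n_0(y)=n_i(x)\land n_1(y)=n_j(x)
\land|y|_a=n_k(x)\bigr),
\]
and for each product it requires
\[
\exists y\,\bigl(\text{all rows of $y$ are equal}\land n_0(y)=n_i(x)
\land|y|_b+1=n_j(x)\land|y|_a=n_k(x)\bigr).
\]
Each numerical equality is a composition of two of the relations above,
through a word of $a^*$. So the sentence is in $\Sigma_1\cap\FO^3$. It is
true iff the system is solvable, which proves Theorem~\ref{thm-S1}.

\section{Undecidability for the pure logic}\label{sec-pure}

\begin{theorem}\label{thm-pure}
The $\Sigma_2\cap\FO^3$ theory of the pure logic is undecidable.
\end{theorem}

Pure formulae define words only up to renaming and mirroring. The reductions
in~\cite{Kuske06,KS15} make one consistent choice and hold it in extra
variables. Having no variable to spare, we write this choice into every word
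that we quantify over.

\subsection{Defining constants relative to a frame}

A \emph{frame} is a word $ccd$ or $dcc$, where $c\neq d$ are letters of $A$.
For $u\in\{a,b\}^*$ and $t=ccd$, let $u^t$ be the image of $u$ under
$a\mapsto c$, $b\mapsto d$. For $t=dcc$, let $u^t$ be the mirror of that
image. The map $u\mapsto u^t$ is an order embedding, and $(aab)^t=t$.

All formulae in this section are pure and, after reusing names, in $\FO^3$.
The property $|x|\geq k$ is in $\Sigma_1$, by asking for a descending chain,
so $|x|=k$ is in $\Sigma_2$. Let $\Mix(x)$ be the $\Sigma_1$ formula saying
that $x$ has two incomparable subwords, that is, two distinct letters. The
frames are defined by the $\Sigma_2$ formula $\Frm(t)$:
\[
|t|=3\land\Mix(t)\land\forall x,y\,
\bigl(x\ssub t\land y\ssub t\land\Mix(x)\land\Mix(y)\Rightarrow x=y\bigr).
\]

\begin{lemma}\label{lem-constants}
For each $u\in\{a,b\}^*$, a formula of $\Sigma_2\cap\FO^3$ in $t$ and $x$
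expresses $x=u^t$ whenever $t$ is a frame. The same holds for $x\in L^t$ when
$L$ is simple.
\end{lemma}
\begin{proof}
Once $u^t$ is defined, a literal $\lambda(x,u^t)$, positive or negative,
stands for $\exists y\,(y=u^t\land\lambda(x,y))$. We get in turn four
$\Sigma_1$ definitions:
\begin{align*}
x=(ab)^t&\iff x\ssub t\land\Mix(x),&
x=(aa)^t&\iff x\ssub t\land x\nsub(ab)^t,\\
x=b^t&\iff x\ssub(ab)^t\land x\nsub(aa)^t,&
x=a^t&\iff x\ssub(ab)^t\land x\nsub b^t.
\end{align*}
Hence ``$x$ uses only letters of $t$'' has the $\Pi_1$ definition
\[
\Bin(t,x)\equiv\neg\exists y\,
(y\sub x\land|y|\geq1\land a^t\nsub y\land b^t\nsub y).
\]
For any other $u$, require $\Bin(t,x)$ and $|x|=|u|$. For each
$v\in\{a,b\}^*$ shorter than $u$, require $v^t\sub x$ if $v\sub u$, and
$v^t\nsub x$ otherwise. For $u=ba$, add $x\neq(ab)^t$. This clearly works for
$|u|\leq2$. It works for $|u|\geq3$ because distinct words of the same length
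$\ell\geq3$ are distinguished by a subword of length less than
$\ell$~\cite[Lemma~4.3]{KS15}. For $L^t$, combine $\Bin$ with
Lemma~\ref{lem-simple}.
\end{proof}

\subsection{Words that carry their frame}

Let $\mu(u)=ab\,u\,baa$. This is an order embedding. The word $\mu(u)^t$
determines $t$: both outer runs use the letter $a^t$, the other letter is
$b^t$, and the lengths $1$ and $2$ of the outer runs give the direction.

\begin{lemma}\label{lem-mark}
A formula $\Mark(t,x)$ of $\Sigma_2\cap\FO^3$ says that $t$ is a frame and
that $x=\mu(u)^t$ for some $u\in\{a,b\}^*$.
\end{lemma}
\begin{proof}
A binary word lies in the image of $\mu$ iff, for some $k\geq2$, it has
$ab^kaa$ as a subword but none of $b^{k+1}$, $aab^kaa$, $ab^kaaa$. Let
$L_0=abb^+aa$, $L_1=b^*$, $L_2=aab^+aa$ and $L_3=ab^+aaa$. Let
$\lambda_1(z,z')$ say that every strict subword of $z'$ is a subword of $z$.
Let $\lambda_2=\lambda_3$ say that $z\ssub z'$ with no word strictly in
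between. These are $\Pi_1$ formulae. Put
\[
N_i(z,x)\equiv\exists z'\,\bigl(z'\nsub x\land\lambda_i(z,z')\land
\exists s\,(\Frm(s)\land z\in L_0^s\land z'\in L_i^s)\bigr).
\]
If $z=(ab^kaa)^t$ with $k\geq2$, then necessarily $s=t$, and $N_1,N_2,N_3$
exclude exactly the images of the three words above. So we take
\[
\Frm(t)\land\Bin(t,x)\land\exists z\,
\bigl(z\in L_0^t\land z\sub x\land N_1(z,x)\land N_2(z,x)\land N_3(z,x)\bigr).
\]
Here $z'$ can reuse the name $t$, and $s$ the name $x$.
\end{proof}

Let $\Same(x,y)\equiv\exists t\,(\Mark(t,x)\land\Mark(t,y))$. We translate a
basic $\Sigma_1\cap\FO^3$ formula $\phi$ over $\{a,b\}$ into a pure formula
$\phi^\circ$. Literals between variables, conjunctions and disjunctions are
kept. Literals between constants are evaluated. The other cases are
\begin{align*}
\lambda(x,u)^\circ&\equiv\exists y\,\bigl(\lambda(x,y)\land
\exists t\,(\Mark(t,x)\land y=\mu(u)^t)\bigr),\\
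(\exists y\,\psi)^\circ&\equiv\exists y\,\Bigl(\Same(y,y)\land
\bigwedge_{x\text{ free in }\exists y\psi}\Same(x,y)\land\psi^\circ\Bigr).
\end{align*}
The result lies in $\Sigma_2\cap\FO^3$. By induction on $\phi$,
simultaneously for all frames $t$, the formula $\phi(u_1,\dots,u_k)$ holds in
$\{a,b\}^*$ iff $\phi^\circ(\mu(u_1)^t,\dots,\mu(u_k)^t)$ holds in $A^*$.
Indeed, a new variable is forced to share the frame of the free variables,
and if there are none, any frame will do. So Theorem~\ref{thm-pure} follows
from Theorem~\ref{thm-S1}. This completes the proof of
Theorem~\ref{thm-vars}.

\section{Decidability for $\exists\exists\exists$ and
$\exists\forall\forall$}\label{sec-dec}

\begin{theorem}\label{thm-regular}
For quantifier-free $\phi(x,y,z)$, the language defined by
$\exists y\,\exists z\,\phi$ is effectively regular.
\end{theorem}

Testing this language for emptiness and for universality decides the two
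remaining prefixes, and so completes the proof of Theorem~\ref{thm-prefix}.

\subsection{Shrinking and stretching}

Let $h$ exceed the length of every constant in $\phi$. Write $u\sim v$ if $u$
and $v$ have the same subwords of length at most $h$. This is Simon's
congruence. It has finitely many classes, all effectively regular, and the
class of a word determines how it compares with the constants. We use the
fact that two equivalent words have a common superword in their
class~\cite{Simon75,SS83}.

Let $B$ be the number of words of length at most $h$. A position of a word is
\emph{free} if the prefixes ending just before it and just after it are
equivalent. At most $B$ positions are not free, and we call them the
\emph{kernel}. By induction on prefixes, deleting or repeating letters at
free positions preserves the class. We \emph{shrink} a word by deleting free
letters, and \emph{stretch} it by repeating one free letter. The relation
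$u\nsub v$ survives stretching $u$ and shrinking $v$. When $|u|\leq|v|$, it
implies $u\perp v$.

\begin{lemma}\label{lem-two}
Let $y\perp z$.
\begin{enumerate}
\item[(a)] If $B<|y|,|z|<\ell$, then $y$ and $z$ can be stretched to distinct
words of a common length $\ell$ or $\ell+1$.
\item[(b)] Suppose $|y|,|z|>\ell$, and protect in each word fewer than $\ell$
positions, including the kernel. Then $y$ and $z$ can be shrunk to distinct
words of a common length $\ell$ or $\ell+1$, keeping the protected positions.
\end{enumerate}
\end{lemma}
\begin{proof}
A \emph{ray} is the set of words obtained from a word by giving one fixed run
every positive length. A ray is a chain, and two rays that share two words
are equal. If (a) failed, a ray through $y$ and a ray through $z$ would share
two words, contradicting $y\perp z$.

Suppose that (b) fails. Then, at each of the two lengths, all permitted
deletions from $y$ and from $z$ yield one and the same word. Take unprotected
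positions $i<j$ of $y$, and select $\ell+1$ positions that include $i$, $j$
and the protected ones. Removing $i$ from this selection gives the same word
as removing $j$. So all selected positions from $i$ to $j$ carry the same
letter. As $i,j$ were arbitrary, all unprotected positions lie in one run of
$y$. The two shrunken words each keep one of them, so they lie on a ray
through $y$. The same holds for $z$, and we have a contradiction as before.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-regular}}

By taking finite unions, we may assume that $\phi$ prescribes classes
$L_x,L_y,L_z$ for the variables and one of $=,\ssub,\sqsupset,\perp$ for each
pair. If a class is finite, or two variables are equal, or the three form a
chain, then the formula can be written with two variables and
Fact~\ref{fact-FO2} applies.

The same is true if $x\ssub z$, $y\ssub z$ and $x\perp y$. Indeed, any
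finitely many words of the infinite class $L_z$ have arbitrarily long common
superwords in $L_z$. So a suitable $z$ exists iff $x$ and $y$ are each a
subword of some word of $L_z$.

For the other cases, fix words $p,s$ and a letter $c$ with
$pc^*s\subseteq L_z$; they exist because $L_z$ contains a word with a free
position. Let $I$ be the set of subwords of words in $pc^*s$, and take a
deterministic automaton for $I$ with $Q$ states. Put $C=2B+3+Q+|ps|$.

Call a solution $(x,y,z)$ \emph{short} if one of its words has length at most
$C$. Call it \emph{balanced} if $|y|$ and $|z|$ are within $C$ of $|x|$. The
words $x$ that have a short solution form an effectively regular set, by
Fact~\ref{fact-FO2}. So do those that have a balanced solution: on pairs of
bounded length difference, $\sub$ is recognised by a synchronous automaton,
and synchronous relations are effectively closed under Boolean operations and
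projection~\cite{Sak09}.

Now take a solution that is not short. Up to exchanging $y$ and $z$, seven
order types remain. In the first six we produce a short or balanced solution
with the same $x$.

\begin{enumerate}
\item \emph{$y\ssub x$, $y\ssub z$ and $x\perp z$.} Shrink $y$ to its kernel.

\item \emph{$y\ssub x$, $z\ssub x$ and $y\perp z$.} Apply
Lemma~\ref{lem-two}(b) with $\ell=B+1$.

\item \emph{$x\ssub y$, $x\ssub z$ and $y\perp z$.} Say $|y|\leq|z|$. In each
of $y,z$, protect the kernel and an occurrence of $x$. Let $\ell=|x|+B+1$. If
$|y|>\ell$, apply Lemma~\ref{lem-two}(b). Otherwise shrink $z$ to length
$\min(|z|,\ell)$.

\item \emph{The three words are pairwise incomparable.} Say $|y|\leq|z|$. If
$|y|\geq|x|+2$, apply Lemma~\ref{lem-two}(b) with $\ell=|x|+1$. If
$|z|\leq|x|-2$, apply Lemma~\ref{lem-two}(a) with $\ell=|x|-1$. Otherwise
stretch $y$ to length $\max(|y|,|x|-1)$ and shrink $z$ to length
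$\min(|z|,|x|+1)$.

\item \emph{The only comparable pair is $x\ssub y$.} Besides this relation we
must preserve $z\nsub y$ and $x\nsub z$. Shrink $y$ to length
$\min(|y|,|x|+B+1)$, keeping an occurrence of $x$. Then shrink $z$ to length
$|y|+1$ if it is longer than that, or stretch it to length $|x|-1$ if it is
shorter than that.

\item \emph{The only comparable pair is $y\ssub z$.} Besides this relation we
must preserve $y\nsub x$ and $x\nsub z$. Shrink $y$ to length
$\min(|y|,|x|+1)$. Then shrink $z$ to length $\min(|z|,|y|+B+1)$, keeping an
occurrence of $y$. Since $|y|>2B$, some free position of $y$ is mapped to a
free position of $z$. If $|z|<|x|-1$, repeat this letter in both words until
$|z|=|x|-1$.

\item \emph{The only comparable pair is $y\ssub x$.} The other conditions
amount to $z\nsub x$ and $y\nsub z$. The rest of the proof treats this case.
\end{enumerate}

Suppose that $y\notin I$. Removing loops from the run of the automaton on $y$
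gives a subword outside $I$ of length less than $Q$. Shrink $y$ to this
subword together with the kernel, and replace $z$ by $pc^{|x|+1}s$. This is a
short solution.

So assume $y=uc^kv$ with $u\sub p$ and $v\sub s$. If $uv\nsub z$, then
keeping only $u$, $v$ and the kernel of $y$ gives a short solution. So assume
also $uv\sub z$. The \emph{middle} of a word $w\sqsupseteq uv$ is its part
strictly between the leftmost embedding of $u$ and the rightmost embedding of
$v$. Let $\kappa(w)$ be the number of $c$'s in the middle. Then $y\sub x$ and
$y\nsub z$ mean $\kappa(z)<k\leq\kappa(x)$. Since $k>B$, we can stretch $y$
inside $c^k$. We may therefore assume $k=\kappa(x)-\delta$ with
$\delta\in\{0,1\}$, while keeping $y\neq x$.

Choose $z$ of minimal length subject to $z\in L_z$, $uv\sub z$, $\kappa(z)<k$
and $z\nsub x$. Deleting a free letter outside the two embeddings of $u$ and
$v$ preserves the first three conditions. Write $z=z_1z_2$, where $z_1$ is
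the longest prefix that embeds in $x$, and embed $z_1$ leftmost. By
minimality, $1\leq|z_2|\leq B+|uv|+1$.

We claim that at most $B+1$ middle positions of $z$ are not mapped into the
middle of $x$. Consider the first such position, and let $z'$ be the prefix
of $z$ that ends there. This position follows an occurrence of $u$, so it is
not mapped before the middle of $x$. Hence it lies in $z_2$ or is mapped
after the middle, and in both cases $z'v\nsub x$. Deleting a later middle
letter thus preserves $z\nsub x$. By minimality, all later middle positions
belong to the kernel, which proves the claim.

Therefore $\kappa(x)-\kappa(z)=\alpha-\beta$. Here $\alpha$ counts the middle
$c$'s of $x$ that are not images of middle letters of $z$, and $\beta\leq B+1$
counts the middle $c$'s of $z$ that are not mapped into the middle of $x$.
The condition $\kappa(z)<k$ becomes $\alpha>\beta+\delta$, which requires
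counting only up to $B+3$.

There are finitely many choices for $u,v,\delta,z_2$. For each, consider $x$
together with a marked set of positions that spells $z_1$. The word $y$ is
spelled by the embeddings of $u$ and $v$ and all but $\delta$ of the middle
$c$'s. The following are effectively regular properties of the marked word:
\begin{itemize}
\item $x\in L_x$, $uv\sub x$, $\kappa(x)\geq\delta$, $y\in L_y$ and
$y\neq x$;
\item $z_1z_2\in L_z$ and $uv\sub z_1z_2$;
\item the marking is a leftmost embedding, and it cannot be extended by the
first letter of $z_2$;
\item $\beta\leq B+1$ and $\alpha>\beta+\delta$.
\end{itemize}
Together they imply that $(x,y,z_1z_2)$ is a solution. Erasing the marks thus
gives a regular set of words $x$ that have a solution. We have shown that it
contains every $x$ that has a solution but no short one. This proves
Theorem~\ref{thm-regular}.

\section{Concluding remarks}

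Over every finite alphabet, the decidability of each fragment
$\Sigma_n\cap\FO^k$ is now known, with and without constants, and so is that
of each three-quantifier prefix class of the basic logic. Two letters always
suffice for undecidability. Theorems~\ref{thm-S1} and~\ref{thm-regular} also
show that reusing variables matters: three existential quantifiers give a
decidable theory, while three reusable existential variables do not.

We have not classified all longer prefixes. By adding dummy quantifiers,
Theorem~\ref{thm-prefix} gives undecidability unless all quantifiers after
the first are equal. Up to negation, this leaves $\exists^k$ for $k\geq4$ and
$\exists\forall^k$ for $k\geq3$. Both families are undecidable for large $k$,
because one fixed existential formula defines an undecidable
language~\cite{HSZ17}. Thus only finitely many prefixes remain open, and we
do not know the two thresholds.

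\end{document}
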